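\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\ipk}{ipk}
\DeclareMathOperator{\ilpk}{ilpk}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real roots of inverse peak polynomials}
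\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A peak of a permutation $\pi\in\fS_n$ is a position whose entry exceeds
both of its neighbors. Fix the number of peaks of $\pi$, and count such
permutations by the number of peaks of $\pi^{-1}$. Gessel and Zhuang
conjectured that the resulting polynomial has only real roots, and that the
same is true for six related families defined by left peaks, up-down runs,
and biruns. We prove their conjecture for all sufficiently large $n$, for all
seven families and every value of the fixed statistic. We also show that the
roots are simple. As consequences we obtain log-concavity of the coefficients
and a central limit theorem with error $O(n^{-1/2})$ that is uniform in the
value of the fixed statistic.
\end{abstract}

\section{Introduction}
Write a permutation $\pi\in\fS_n$ as a word $\pi_1\pi_2\cdots\pi_n$. Its
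\textit{peaks} are the positions $1<i<n$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$,
and $\pk(\pi)$ denotes their number. Billey, Burdzy, and Sagan \cite{bbs}
showed that the permutations with a prescribed set $S$ of peaks number
$p_S(n)2^{n-|S|-1}$ for a polynomial $p_S$. Billey, Fahrbach, and Talmage
\cite{bft} related the coefficients of $p_S$ to the location of its roots,
and the positivity conjecture that motivated them was proved in \cite{dhio}.

A second kind of peak polynomial records how many peaks there are instead of
where they are. Three other statistics usually accompany it. The number of
\textit{biruns} $\br(\pi)$ is the number of maximal monotone consecutive
subwords of $\pi$. The number of \textit{left peaks} $\lpk(\pi)$ and the
number of \textit{up-down runs} $\udr(\pi)$ are obtained from $\pk(\pi)$ and
$\br(\pi)$, respectively, by adding $1$ when $\pi_1>\pi_2$. The last of these
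is also the length of a longest alternating subsequence of $\pi$. Over the
whole symmetric group the roots are well understood.

\begin{theorem}[\cite{ws,petersen}]\label{Classical}
The polynomials $\sum_{\pi\in\fS_n}t^{\pk(\pi)}$ and
$\sum_{\pi\in\fS_n}t^{\lpk(\pi)}$ have only real roots.
\end{theorem}

In this paper, a \textit{class} is a nonempty set $\cC$ consisting of all
permutations in $\fS_n$ on which one of $\pk$, $\lpk$, $\udr$, $\br$ takes a
given value. Put $\ipk(\pi)=\pk(\pi^{-1})$ and $\ilpk(\pi)=\lpk(\pi^{-1})$.
The \textit{inverse peak polynomials} of $\cC$ are
\[
	W_\cC^{0}(t)=\sum_{\pi\in\cC}t^{\ipk(\pi)}
	\qquad\text{and}\qquad
	W_\cC^{1}(t)=\sum_{\pi\in\cC}t^{\ilpk(\pi)}.
\]
For the class $\pk=k$, both refine the number $2^{n-k-1}\sum_{|S|=k}p_S(n)$,
where the sum is over the peak sets that occur in $\fS_n$. Gessel and Zhuang
proposed that Theorem~\ref{Classical} survives in each class separately.

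\begin{conjecture}[{\cite[Conjecture 7.1]{gz}}]\label{GZConjecture}
The polynomial $W_\cC^0(t)$ has only real roots for every class $\cC$. The
polynomial $W_\cC^1(t)$ has only real roots for every class defined by
$\pk$, $\lpk$, or $\udr$.
\end{conjecture}

Our principal results are the following.

\begin{theorem}\label{Main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$, every
polynomial in Conjecture~\ref{GZConjecture} has only real and simple roots.
\end{theorem}

Thus the conjecture has at most finitely many exceptions. We have not
computed $n_0$, and we do not settle the cases $n<n_0$.

\begin{corollary}\label{LogConcave}
For $n\ge n_0$, the coefficients of every polynomial in
Conjecture~\ref{GZConjecture} are log-concave and unimodal.
\end{corollary}

\begin{corollary}\label{CLT}
Let $n$ be sufficiently large. Let $W$ be a polynomial in
Conjecture~\ref{GZConjecture} whose class contains a nonmonotone permutation,
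and let $X$ have probability generating function $W(t)/W(1)$. Then
$\operatorname{Var}X\ge cn$, and the distribution function of
$(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$ is everywhere within $C/\sqrt n$
of the standard normal one. Here $c,C>0$ are absolute constants.
\end{corollary}

Table~\ref{Table7} shows an example. Its $k$-th row lists the coefficients of
$W_\cC^0(t)$ for the class $\pk=k$ in $\fS_7$.

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$\pk,\ipk$ & 0 & 1 & 2 & 3\\
\hline
0 & 7 & 35 & 21 & 1\\
1 & 35 & 739 & 969 & 81\\
2 & 21 & 969 & 1719 & 171\\
3 & 1 & 81 & 171 & 19\\
\hline
\end{tabular}
\end{center}
\caption{Permutations in $\fS_7$ by peaks and inverse peaks.}\label{Table7}
\end{table}

The obvious structural routes to Theorem~\ref{Main} are closed. The joint
generating polynomial of $\pk$ and $\ipk$ is not stable \cite{ozdemir}, and
the analogous statement for descents is false (see
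Section~\ref{RelatedSection}). Our proof is local. We magnify the polynomial
around a supposed nonreal root and let $n\to\infty$. The limit is always a
Mittag-Leffler function, a theta function, a function $1+b\tau^{\pm1}$, or a
sum of two exponentials. In each case the position and simplicity of the
zeros of the limit give a contradiction. Most of the work is to make the
estimates uniform, from classes with a bounded number of peaks all the way to
the alternating permutations.

Section~\ref{ApproachSection} restates the conjecture in terms of a counting
polynomial $\Omega(\lambda)$ and treats the smallest classes.
Section~\ref{EvaluatingSection} estimates $\Omega(\lambda)$.
Section~\ref{RootsSection} proves Theorem~\ref{Main} and its corollaries.
Section~\ref{RelatedSection} compares our results with other recent work and
lists some questions.

\section{An approach to the real-rootedness conjecture}\label{ApproachSection}

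We assume $n\ge3$, and $c,C$ denote positive absolute constants that may
change from line to line. Asymptotic statements refer to a sequence in which
$n\to\infty$ and all other parameters may vary with $n$, so they are uniform
in those parameters. Congruences are modulo $2$.

We index the classes by pairs $(K,d)$ with $1\le K\le n+1-d$:
\[
\begin{array}{c|cccc}
\text{class} & \pk=k & \lpk=k & \udr=k & \br=k\\ \hline
(K,d) & (2k+2,0) & (2k+1,0) & (k,1) & (k,2)
\end{array}
\]
We study $W=W_\cC^\varepsilon$, where $\varepsilon\in\{0,1\}$, and
$\varepsilon=0$ if $d=2$.

Let $r_D$ be the ribbon Schur function with descent set $D\subseteq[n-1]$.
By Foulkes's theorem \cite[Theorem 2.1]{gz}, $\langle r_D,r_{D'}\rangle$ is the
number of $\pi\in\fS_n$ such that $\pi$ has descent set $D$ and $\pi^{-1}$
has descent set $D'$. Our four statistics depend only on the descent set.
Let $H$ and $E$ be the sums of all complete and of all elementary symmetric
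functions. Let $G_\kappa$ be the degree $n$ part of
$H^{\lceil\kappa/2\rceil}E^{\lfloor\kappa/2\rfloor}$.

\begin{theorem}[{\cite[Lemma 2.8]{gz}}]\label{Ribbons}
If $s=e^{-\sigma}$ and $v=\sech\sigma=2s/(1+s^2)$, then
\[
	2\tanh^{n+1}\!\sigma\sum_{\kappa\ge1}G_\kappa s^\kappa
	=\sum_D\left(v^{2\pk(D)+2}+v^{2\lpk(D)+1}\right)r_D
	=(1+v)\sum_Dv^{\udr(D)}r_D.
\]
\end{theorem}

Note that the even powers of $v$ come from even $\kappa$, and the odd powers
from odd $\kappa$. Let $r_\cC$ be the sum of $r_D$ over the descent sets that
occur in $\cC$. Define $\Omega(\lambda)=\Omega_{K,d}(\lambda)$ to be
$\langle r_\cC,G_\lambda\rangle$ if $d\le1$, and half of this if $d=2$.
We always take $\lambda\equiv\varepsilon$. For $\eta\in\{0,1\}$, put
\[
	F(w)=\sum_{\lambda\ge1,\ \lambda\equiv\varepsilon}\Omega(\lambda)e^{-\lambda w},\qquad
	g_\eta(a)=\frac{\cosh^{n-1+\eta}a}{\sinh^{n+1}a},\qquad
	L(p)=[z^n]\frac{(1+z)^{\lfloor p/2\rfloor}}{(1-z)^{\lceil p/2\rceil}}.
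\]

\begin{lemma}\label{Formulas}
We have $F(w)=\frac12g_\varepsilon(w)W(\sech^2w)$, with $\frac14$ in place of
$\frac12$ if $d=2$. Moreover,
\begin{align}
	\Omega(\lambda)&=[v^K]\,\frac{2\tanh^{n+1}\sigma}{(1+v)^d}
		\sum_{\kappa\ge1}L(\kappa\lambda)s^\kappa\label{vFormula}\\
	&=2^{1-K}\sum_{j=0}^{K-1}c_jL((K-j)\lambda),\label{sFormula}
\end{align}
where the $c_j$ do not depend on $\lambda$, $c_0=1$, and
$|c_j|\le16(2n+8)^{\lfloor j/2\rfloor}$.
\end{lemma}

\begin{proof}
For the first claim, pair Theorem~\ref{Ribbons} with $r_\cC$ and apply
Foulkes's theorem.

In the logarithm of $H^{\lceil\kappa/2\rceil}E^{\lfloor\kappa/2\rfloor}$, the
$k$-th power sum has coefficient $\kappa/k$ for odd $k$ and
$(\kappa\bmod2)/k$ for even $k$. The power sums are orthogonal, so
$\langle G_\kappa,G_\lambda\rangle=L(\kappa\lambda)$. Pairing
Theorem~\ref{Ribbons} with $G_\lambda$ now gives \eqref{vFormula} for
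$d\le1$. The complement $\pi_i\mapsto n+1-\pi_i$ reverses $\pi^{-1}$. It
therefore preserves $\ipk$ and $\br$, while it changes the direction of the
first step. Hence $\Omega_{K,1}=\Omega_{K,2}+\Omega_{K-1,2}$ at even
$\lambda$, which gives \eqref{vFormula} for $d=2$.

Changing the variable from $v$ to $s$ in Cauchy's formula gives
\eqref{sFormula} with
\[
	\sum_jc_js^j=(1-s^2)^{n+2}(1+s^2)^{K+d-n-2}(1+s)^{-2d}.
\]
This series is dominated coefficientwise by $(1+s)^4(1-s^2)^{-2n-8}$.
\end{proof}

\begin{lemma}\label{Words}
If $K\ge3$ and $\varepsilon=1$, then $\Omega(1)=0$. For $\lambda\ge2$, we have
$0<\Omega(\lambda)\le2^{1-K}L(K\lambda)$ and
\[
	\frac{\Omega_{K,0}(\lambda)}{(n\lambda+1)^2}\le\Omega_{K,d}(\lambda)\le\Omega_{K,0}(\lambda),
	\qquad
	\Omega_{K-1,0}(\lambda)\le(n\lambda+1)\,\Omega_{K,0}(\lambda).
\]
\end{lemma}

\begin{proof}
Take an ordered alphabet of $\lambda$ letters, and call any
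$\lfloor\lambda/2\rfloor$ of them falling. Count two equal adjacent letters
as a descent if the letter is falling, and as an ascent otherwise. By the
Pieri rules, $\langle r_D,G_\lambda\rangle$ is the number of words of length
$n$ with descent set $D$. For $\lambda=1$ the only word has no descents,
which proves the first claim.

For $\lambda\ge2$, let the smallest letter be falling and the largest not.
Appending one of these two letters creates a descent or an ascent at will,
so $\Omega(\lambda)>0$. Suppose that $\udr$ or $\br$ is below its maximum on
a word. Then some letter can be deleted without changing that statistic:
the middle letter of two consecutive ascents or descents or, for $\udr$, the
first letter of an initial ascent. After deleting it, append a letter that
starts a new run. This map is at most $n\lambda$-to-one, so
$\Omega_{K-1,d}\le n\lambda\,\Omega_{K,d}$ for $d=1,2$. The displayed
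inequalities follow from $\Omega_{K,d-1}=\Omega_{K,d}+\Omega_{K-1,d}$.

Finally, $v^J\coth^{n+1}\sigma=(2s)^J(1+s^2)^{n+1-J}(1-s^2)^{-n-1}$ has
nonnegative coefficients for $J\le n+1$. So \eqref{vFormula} gives
$L(K\lambda)\ge2^{K-1}\Omega_{K,0}(\lambda)$.
\end{proof}

We use the following case of the theorem of Aissen, Schoenberg, and Whitney
\cite{asw}. Suppose that the generating function of a sequence is a
polynomial divided by a power of $1-z$. Then all minors of its Toeplitz
matrix are nonnegative if and only if the polynomial has nonnegative
coefficients and only real roots.

\begin{lemma}\label{Sections}
Let $\kappa\ge1$ and $\eta\equiv\kappa\varepsilon$. Then
\begin{equation}\label{Multisection}
	F_\kappa(w):=\sum_{\lambda\ge1,\ \lambda\equiv\varepsilon}L(\kappa\lambda)e^{-\lambda w}
	=\frac1{2\kappa}\sum_{r\bmod\kappa}(-1)^{\varepsilon r}
	g_\eta\!\left(\frac{w+\pi ir}{\kappa}\right),
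\end{equation}
and $F_\kappa$ has no zeros with $\Re w>0$ and $|\Im w|<\pi/2$. Also, $L$ is
nondecreasing, and for $p\ge1$,
\begin{equation}\label{Ratio}
	\arsinh\frac{2n}{p+3}\le\log\frac{L(p+2)}{L(p)}\le\arsinh\frac{2n}{p}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{Formulas} for the class of the identity says that
$\sum_{p\equiv\eta}L(p)e^{-pa}=\frac12g_\eta(a)$. Averaging over roots of
unity gives \eqref{Multisection}. With $z=e^{-2a}$, the same identities read
\[
	\sum_kL(2k)z^k=\frac{2z(1+z)^{n-1}}{(1-z)^{n+1}},\qquad
	\sum_kL(2k+1)z^k=\frac{(1+z)^n}{(1-z)^{n+1}}.
\]
Both sequences have Toeplitz matrices with nonnegative minors. The Toeplitz
matrix of the coefficients of $F_\kappa$ is a submatrix of one of these,
which proves the claim about zeros.

That $L$ is nondecreasing is clear from its definition. Differentiating the
two generating functions gives, for $p\equiv\eta$,
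\[
	(p+\eta)L(p+2)-(p-\eta)L(p-2)=(4n+2\eta)L(p).
\]
The ratios $R_p=L(p+2)/L(p)\ge1$ satisfy $R_{p+2}\le R_p$ by the $2\times2$
minors. The recurrence at $p$ and at $p+2$ therefore gives
$p(R_p-R_p^{-1})\le4n\le(p+3)(R_p-R_p^{-1})$, which is \eqref{Ratio}.
\end{proof}

\begin{lemma}\label{SmallK}
If $K\le2$, then $W$ has only real and simple roots.
\end{lemma}

\begin{proof}
If $K=1$, then $W$ is constant. If $(K,d)=(2,0)$, then $F=F_2/2$, and
\eqref{Multisection} gives $W^0=\sum_j\binom n{2j+1}t^j$ and
$W^1=\sum_j\binom n{2j}t^j$. For $(K,d)=(2,1)$ and $(2,2)$ we subtract $d$
from these, up to a constant factor. At $t=-\tan^2\phi$ with $0<\phi<\pi/2$,
the polynomials are
\[
	\frac{\sin n\phi}{\cos^{n-1}\phi\,\sin\phi}-d\quad(d\le2)
	\qquad\text{and}\qquad
	\frac{\cos n\phi}{\cos^n\phi}-d\quad(d\le1).
\]
They alternate in sign at the points where the numerator is $\pm1$. The second
also has a root with $0\le\phi<\pi/n$. This places all but at most one of the
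roots in disjoint intervals, each with a sign change, apart from the simple
root $t=0$ of the second polynomial when $d=1$. A remaining root must then be
real and different from the others.
\end{proof}

From now on $K\ge3$. Call a zero $w=x+iy$ of $F$ \textit{bad} if $x>0$ and
either $0<y<\pi/2$, or $y=\pi/2$ and the zero is multiple.

\begin{lemma}\label{Reduction}
If $F$ has no bad zero, then $W$ has only real and simple roots.
\end{lemma}

\begin{proof}
The map $t=\sech^2w$ takes $\{x>0,\ |y|\le\pi/2\}$ onto the complement of
$\{0\}\cup[1,\infty)$, and negative $t$ corresponds to $|y|=\pi/2$. The
function $g_\varepsilon$ does not vanish there, and $W$ has no positive
roots. So Lemma~\ref{Formulas} handles all nonzero roots. A root at $0$ is
simple, because $\Omega(2+\varepsilon)>0$.
\end{proof}

\section{Evaluating $\Omega(\lambda)$}\label{EvaluatingSection}

We use one method for classes with few peaks, a second for small $\lambda$,
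and a third for classes with many peaks. The results are combined in
Subsection~\ref{sub3-4}. Define
\[
	\delta(\lambda)=\log\frac{\Omega(\lambda)^2}{\Omega(\lambda-2)\Omega(\lambda+2)}
	\quad(\lambda\ge4),\qquad
	\omega_\kappa(x)=\frac{n}{1+\kappa^2\sinh^2(x/\kappa)}.
\]
The second quantity measures how well separated the terms of
\eqref{Multisection} are.

\begin{lemma}\label{Separation}
Let $\kappa\ge3$, let $x$ be real, and put $\omega=\omega_\kappa(x)$ and
$M(w)=g_\eta(w/\kappa)$.
\begin{enumerate}
\item[(a)] The function $|g_\eta(\alpha+i\beta)|$ is even in $\alpha$ and in
$\beta$. It has period $\pi$ in $\beta$ and decreases for $0\le\beta\le\pi/2$.
\item[(b)] For $1\le y\le\pi-1$, we have
$c\omega\le-\partial_y\log|M(x+iy)|\le C\omega$.
\item[(c)] For $\pi\le|y|\le\kappa\pi/2$, we have
$|M(x+iy)|\le C\omega^{-1}y^{-2}|M(x+i\pi/2)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=\alpha+i\beta$ we have $|\sinh a|^2=\sinh^2\alpha+\sin^2\beta$ and
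$|\cosh a|^2=\sinh^2\alpha+\cos^2\beta$. This proves (a). With
$a=(x+iy)/\kappa$, the quantity in (b) is
\[
	\frac{\sin2\beta}{2\kappa}\left(\frac{n-1+\eta}{|\cosh a|^2}+\frac{n+1}{|\sinh a|^2}\right),
\]
and $1/\kappa\le\beta<\pi/4$. This proves (b). In (c), we have
$\sin^2(y/\kappa)-\sin^2(\pi/2\kappa)\ge cy^2/\kappa^2$. The ratio of the two
moduli is thus at most $(1+c\omega y^2/n)^{-(n+1)/2}$, and Bernoulli's
inequality finishes the proof.
\end{proof}

\subsection{Classes with few peaks}\label{sub3-1}
For these classes the first term of \eqref{sFormula} dominates.

\begin{lemma}\label{FewPeaks}
We have $\Omega(\lambda)=(1+o(1))2^{1-K}L(K\lambda)$ in each of the following
cases: $K$ is bounded and $\lambda\ge2$; $K\le n^{3/5}$ and $\lambda\ge3$;
$K\le n/\log^2n$ and $\lambda\ge\log^2n$.
\end{lemma}

\begin{proof}
Let $b=\arsinh(2n/(K\lambda+1))$. By \eqref{sFormula} and \eqref{Ratio}, the
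relative error is at most
\[
	16\sum_{j\ge1}(2n+8)^{\lfloor j/2\rfloor}e^{-\lfloor j\lambda/2\rfloor b}.
\]
For $\lambda\ge2$ this tends to $0$ if $ne^{-\lambda b}\to0$. The product
$\lambda b$ increases with $\lambda$, because $\arsinh$ is concave. At the
smallest $\lambda$ in each of the three cases, $\lambda b\ge\frac65\log n$.
\end{proof}

\subsection{Small values of $\lambda$}\label{sub3-2}
For small $\lambda$ it is enough to know $\Omega(\lambda)$ up to a power of
$n$. Here and in the next subsection we use the following observation. Let
$P$ have nonnegative coefficients and degree at most $n+1$, and suppose that
its term of degree $K$ is a largest term at $v=v_0$. At any $v_1\ge v_0$ some
largest term has degree at least $K$, so
\begin{equation}\label{Doubling}
	P(v)\ge\frac{2^K}{n+2}P(v_1)\qquad\text{for }v\ge2v_1\ge2v_0.
\end{equation}
The positive values of $v=\sech\sigma$ correspond to
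$\sigma\in\Gamma:=[0,\infty)\cup i[0,\pi/2)$. Expressions at $\sigma=0$ are
understood as limits.

\begin{lemma}\label{SmallLambda}
If $n$ is large, $K>n^{3/5}$, and $4\le\lambda\le n$, then
$\delta(\lambda)\ge cK/\lambda^2-C\log n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Words} we may assume $d=0$. Put
\[
	\Phi_\lambda(\sigma)=(n+1)\log\frac{\tanh\sigma}{\tanh(\sigma/\lambda)}+K\log\cosh\sigma,
	\qquad
	\varphi(\lambda)=\inf_{\sigma\in\Gamma}\Phi_\lambda(\sigma).
\]
We compare $\log\Omega$ with $\varphi$, and then estimate the second
difference of $\varphi$. Let $\eta\equiv K\lambda$. By \eqref{vFormula}, and
\eqref{Multisection} with the roles of $\kappa$ and $\lambda$ exchanged,
\begin{equation}\label{Transposed}
	P(v):=\sum_{J\equiv K}\Omega_{J,0}(\lambda)v^J
	=\frac{\tanh^{n+1}\sigma}{\lambda}\sum_{r\bmod\lambda}(-1)^{Kr}
	g_\eta\!\left(\frac{\sigma+\pi ir}{\lambda}\right).
\end{equation}
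For $\sigma\in\Gamma$ the term $r=0$ has the largest modulus, by
Lemma~\ref{Separation}(a). Hence
$\Omega(\lambda)\le P(v)v^{-K}\le2e^{\Phi_\lambda(\sigma)}$. This proves
$\log\Omega(\lambda)\le\varphi(\lambda)+1$ for all $\lambda\ge2$.

By Lemma~\ref{Sections}, all roots of $P$ have $v^2$ real, so the numbers
$\Omega_{J,0}(\lambda)$ with $J\equiv K$ are log-concave. The term of degree
$K$ is therefore largest at $v_0=\sech\sigma_0$, where
$v_0^2=\Omega_{K-2,0}(\lambda)/\Omega_{K,0}(\lambda)$. Lemma~\ref{Words} gives
$v_0\le n^2+1$. We claim that
\begin{equation}\label{NoCancellation}
	P(v_0)v_0^{-K}\ge n^{-C}e^{\Phi_\lambda(\sigma_0)}.
\end{equation}

Suppose first that $\sigma_0=i\theta$. Then $\pi/2-\theta\ge1/(n^2+1)$.
Relative to the term $r=0$ of \eqref{Transposed}, the term $r=-1$ has modulus
at most $\theta/(\pi-\theta)\le1-cn^{-2}$. Every other term has relative
modulus at most $2^{1-n}$. This proves \eqref{NoCancellation}.

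Now suppose that $\sigma_0$ is real, and define $\sigma_1$ by
$\lambda\sinh(\sigma_1/\lambda)=n^{0.45}$. For $0<\sigma\le\sigma_1$ we have
$\omega_\lambda(\sigma)\to\infty$, so the terms $r\ne0$ are negligible by
Lemma~\ref{Separation}(c). Also $\cosh^2(\sigma/\lambda)\le n$. It thus
suffices to show that $\sigma_0\le\sigma_1$. We have
\[
	\frac{P(\sech(\sigma_1-1))}{P(\sech\sigma_1)}
	\le2\,\frac{g_\eta((\sigma_1-1)/\lambda)}{g_\eta(\sigma_1/\lambda)}
	\le C\exp\left(\frac{2(n+1)}{\lambda\sinh(\sigma_1/\lambda)}\right)
	\le e^{Cn^{0.55}}.
\]
If $\sigma_0>\sigma_1$, this contradicts \eqref{Doubling}, since $K>n^{0.6}$.
So \eqref{NoCancellation} holds, and
$\log\Omega(\lambda)\ge\varphi(\lambda)-C\log n$.

It remains to prove that
$\varphi(\lambda-2)+\varphi(\lambda+2)\le2\varphi(\lambda)-cK/\lambda^2$.
Write $a=\sigma/\lambda$. A calculation gives
\[
	\partial_\lambda^2\Phi_\lambda(\sigma)
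	=-\frac{n+1}{\lambda^2}\cdot\frac{4a}{\sinh2a}\,(1-a\coth2a).
\]
This is at most $-cn/\lambda^2$ when $a\in[0,1/2]\cup i[0,\pi/4]$. So if the
infimum $\varphi(\lambda)$ is approached with $\sigma$ imaginary or
$\sigma\le\lambda/4$, we are done by using the same $\sigma$ at
$\lambda\pm2$.

Otherwise the infimum is attained at a real critical point $\sigma$ with
$a>1/4$. Write $\Phi_\lambda(\sigma)=(n+1)\log\coth a+\psi(\sigma)$. Since
$K\le n+1$, the function $\psi$ is concave, and $\psi'\ge K$. At the critical
point,
\[
	Q:=\frac{2(n+1)}{\sinh2a}=\lambda\psi'(\sigma)\ge\lambda K.
\]
For $0<h\le1/8$, use $\sigma_\pm=(\lambda\pm2)(a\mp h)$ at $\lambda\pm2$.
Then $\sigma_++\sigma_-=2\sigma-4h$, so
\[
	\Phi_{\lambda+2}(\sigma_+)+\Phi_{\lambda-2}(\sigma_-)-2\Phi_\lambda(\sigma)
	\le CQh^2-4hQ/\lambda.
\]
If $h$ is a small constant times $1/\lambda$, this is at most $-cK/\lambda$.
\end{proof}

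\subsection{Classes with many peaks}\label{sub3-3}
For these classes we need complex values of $\lambda$. Define
\[
	A_m(v)=2\tanh^{m+1}\!\sigma\,{\sum_{\kappa\ge0}}'\kappa^ms^\kappa,
\]
where the prime gives the term $\kappa=0$ weight $1/2$. Then $A_0=1+v$. For
$m\ge1$, the partial fraction expansion of $\coth$ gives
\begin{equation}\label{PartialFractions}
	A_m(v)=2\,m!\tanh^{m+1}\!\sigma\sum_{r\in\mathbb Z}(\sigma+2\pi ir)^{-m-1}.
\end{equation}
The nonzero roots of an Eulerian polynomial are negative, and those other than
$-1$ come in reciprocal pairs. Rewriting this factorization in terms of $v$
gives
\begin{equation}\label{Factorization}
	A_m(v)=v(1+v)^{\lfloor m/2\rfloor+1}\prod_k(1+\gamma_kv),\qquad\gamma_k>0,
\end{equation}
of degree $m+1$. This is a form of the classical factorization for
alternating runs; see \cite{be}.

\begin{lemma}\label{ManyPeaks}
Suppose $K\ge n/\log^2n$. Then $\Omega(\lambda)$ agrees with a polynomial in
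$\lambda$, which vanishes at $0$ if $\varepsilon=0$. There are $B>0$ and
$\xi_0\in[-\pi^2/4,\,4\log^4n]$ such that, uniformly for complex $\lambda$
with $|\lambda|\ge\sqrt n/\log^3n$,
\[
	\Omega(\lambda)=(1+o(1))\,\frac{B\lambda^n}{n!}\exp\left(\frac{n\xi_0}{3\lambda^2}\right).
\]
\end{lemma}

\begin{proof}
\textit{The polynomial.} For $p\equiv\eta$, the substitution $z=\tanh a$ shows
that $L(p)$ equals
\[
	h_\eta(p):=\operatorname*{Res}_{a=0}e^{pa}g_\eta(a)
	=\sum_{j\le n/2}\frac{b_{\eta,j}\,p^{n-2j}}{(n-2j)!},
	\quad\text{where}\quad
	\sum_{j\ge0}b_{\eta,j}a^{2j}=\frac{(a\coth a)^{n+1}}{\cosh^{2-\eta}a}.
\]
Note that $h_0(0)=0$. If $\varepsilon=0$ or $d=0$, we may replace $L$ in
\eqref{vFormula} by $h_\eta$ with $\eta\equiv K\varepsilon$, because for $d=0$
only $\kappa\equiv K$ contributes. In these cases set $b_j=b_{\eta,j}$ and
$b_j'=0$. If $\varepsilon=d=1$, then $L(\kappa\lambda)$ is the value of
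$\frac12(h_0+h_1)+\frac12(-1)^\kappa(h_0-h_1)$ at $\kappa\lambda$, and the sign
$(-1)^\kappa$ replaces $v$ by $-v$. In this case set
$b_j=\frac12(b_{0,j}+b_{1,j})$ and $b_j'=\frac12(-1)^K(b_{0,j}-b_{1,j})$.
In all cases $b_0'=0$, and
\begin{equation}\label{Expansion}
	\frac{n!\,\Omega(\lambda)}{\lambda^n}
	=[v^K]\sum_{j\le n/2}\lambda^{-2j}\left(b_j+b_j'\frac{1+v}{1-v}\right)\frac{X_j(v)}{(1+v)^d},
	\qquad X_j=\frac{n!}{m!}(1-v^2)^jA_m,
\end{equation}
where $m=n-2j$. This defines the polynomial.

Put $\ell=\log^3n$. Cauchy's estimates on $|a|=1$ and $|a|=\sqrt{j/n}$ show
that $|b_j|+|b_j'|$ is at most $C^n$ for all $j$, and at most $(Cn/j)^j$ for
$1\le j\le n/2$. Hence
\begin{equation}\label{Majorant}
	\sum_{j\ge0}(|b_j|+|b_j'|)\,\ell^{2j+1}|\lambda|^{-2j}\le e^{C\ell^4},
\end{equation}
and the terms with $j>n/4$ contribute at most $e^{-n}$.

\textit{The contour.} Let $A=A_n/(1+v)^d$ and $B=[v^K]A$. By
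\eqref{Factorization}, we can choose $v_0=\sech\sigma_0>0$ at which $Bv_0^K$
is a largest term of $A$. With $\sigma_1=2\log^2n$,
\eqref{PartialFractions} gives
\[
	\frac{A(\sech(\sigma_1-1))}{A(\sech\sigma_1)}
	=\exp\left(\left(\tfrac12+o(1)\right)\frac n{\log^2n}\right).
\]
Since $\frac12<\log2$, \eqref{Doubling} shows that $|\sigma_0|\le\sigma_1$.
Put $\xi_0=\sigma_0^2$.

We extract the coefficient in \eqref{Expansion} on the circle
$v=v_0e^{i\theta}$, $|\theta|\le\pi$. By \eqref{Factorization}, $A(v)/A(v_0)$
is the characteristic function of a sum of independent Bernoulli variables,
say of variance $V$. Its modulus is at most $e^{-V(1-\cos\theta)}$. By
Chebyshev's inequality, the largest point probability is at least
$c/\sqrt{1+V}$. Therefore
\begin{equation}\label{TotalVariation}
	\int_{-\pi}^{\pi}|A(v)|\,d\theta\le CBv_0^K,
	\qquad\text{and also}\qquad A(v_0)\le(n+1)Bv_0^K.
\end{equation}
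The \textit{major arc} is $|\theta|\le n^{-1/10}$ if $v_0\le n^{1/10}$, and it
is the whole circle otherwise.

\textit{Off the major arc.} Let $Y_j$ denote $X_j/(1+v)^d$ or, when $j\ge1$,
this function times $(1+v)/(1-v)$. Put $U=\sigma_0^{-1}\tanh\sigma_0$. Then
$(1+v_0)/U=\sigma_0\coth(\sigma_0/2)\le2+|\sigma_0|$. By
\eqref{PartialFractions}, $A_m(v_0)\le C(1+|\sigma_0|)\,m!\,U^{m+1}$ and
$A_n(v_0)\ge n!\,U^{n+1}$. Together with \eqref{Factorization}, these give
\begin{equation}\label{Crude}
	|Y_j(v)|\le\left(\frac{|1+v|}{1+v_0}\right)^{\lfloor n/2\rfloor-1}\ell^{2j+1}A(v_0)
\end{equation}
on the whole circle. So the terms $j>n/4$ contribute $O(e^{-n}A(v_0))$.

We claim that $|Y_j(v)|\le e^{-cn^{3/10}}\ell^{2j+1}A(v_0)$ off the major arc
for $j\le n/4$. If $n^{-1/2}\le v_0\le n^{1/10}$, this follows from
\eqref{Crude}. If $v_0<n^{-1/2}$, then $\sigma=\sigma_0-i\theta+O(1/n)$, and
$|\tanh\sigma|^{n+1}$ and $|1\pm v|$ are bounded above and below. In this case
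the claim follows from \eqref{PartialFractions}, since $m\ge n/2$ and
$|\sigma+2\pi ir|^2\ge\sigma_0^2+c(n^{-1/5}+r^2)$. By \eqref{Majorant}, the
sum in \eqref{Expansion} is $O(e^{-n^{1/4}}A(v_0))$ off the major arc. So is
$A(v)=Y_0(v)$.

\textit{On the major arc.} Here we may take $|\Im\sigma|\le2$ and
$|\sigma|\le3\log^2n$. Put $\xi=\sigma^2$. Since
$|d\xi/d\theta|=2|\sigma\coth\sigma|$, we have
$|\xi-\xi_0|\le Cn^{-1/10}\log^2n$. The term $r=0$ dominates
\eqref{PartialFractions}, so $X_j=\xi^jA_n(1+O(e^{-\sqrt n}))$ for $j\le n/4$.
Also $\xi(1+v)/(1-v)=\sigma^2\coth^2(\sigma/2)=O(\log^4n)$. For
$a=\sigma/\lambda$ we have
\[
	\sum_jb_ja^{2j}=(a\coth a)^{n+1}(1+O(a^2)),\qquad
	\sum_jb_j'a^{2j}=(a\coth a)^{n+1}O(a^2),
\]
and $(a\coth a)^{n+1}=(1+o(1))\exp(n\xi_0/3\lambda^2)$. By \eqref{Majorant},
the sum in \eqref{Expansion} is therefore
\[
	(1+o(1))A(v)\exp(n\xi_0/3\lambda^2)+O(e^{-n^{1/4}}A(v_0)).
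\]
The exponential factor has modulus between $e^{-\ell^4}$ and $e^{\ell^4}$.
Integrating over the circle and using \eqref{TotalVariation} completes the
proof.
\end{proof}

\subsection{Second differences}\label{sub3-4}
When $K$ is large, a single function describes all three ranges. Define
\[
	f(\lambda)=\frac K2\arsinh\frac{2n}{K\lambda},\qquad
	q(\lambda)=-f'(\lambda)=\frac{n}{\lambda\sqrt{\lambda^2+4n^2/K^2}}.
\]
Then $q$ is decreasing, $|q'|\le2q/\lambda$, and $q(\lambda)$ is within a
constant factor of $\min(K/\lambda,\,n/\lambda^2)$.

\begin{proposition}\label{Curvature}
Suppose that $K\to\infty$.
\begin{enumerate}
\item[(a)] If $\lambda\ge4$ and $q(\lambda)\to\infty$, then
$\delta(\lambda)\to\infty$.
\item[(b)] If $q(\lambda)$ is bounded, then $\lambda\to\infty$,
\[
	\log\frac{\Omega(\lambda+2)}{\Omega(\lambda)}=2f(\lambda+1)+o(1),
	\qquad\text{and}\qquad\delta(\lambda)=4q(\lambda)+o(1).
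\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (b), $\lambda$ is at least a constant times $\min(K,\sqrt n)$, and the
second formula follows from the first.

Suppose $K\le n/\log^2n$. Summing \eqref{Ratio} over
$p=K\lambda,K\lambda+2,\dots,K\lambda+2K-2$ gives
\[
	\log\frac{L(K(\lambda+2))}{L(K\lambda)}=\int_\lambda^{\lambda+2}f+O(1/\lambda).
\]
With Lemma~\ref{FewPeaks}, this proves (b). Together with the upper bound
$\Omega(\lambda\pm2)\le2^{1-K}L(K(\lambda\pm2))$, it also gives
$\delta(\lambda)\ge q(\lambda)-O(1)$ whenever Lemma~\ref{FewPeaks} applies to
$\lambda$. Otherwise $K>n^{3/5}$ and $\lambda<\log^2n$, and (a) follows from
Lemma~\ref{SmallLambda}.

Suppose $K\ge n/\log^2n$. For $\lambda\le2\sqrt n/\log^3n$,
Lemma~\ref{SmallLambda} gives (a). For $\lambda\ge\sqrt n/\log^3n$,
Lemma~\ref{ManyPeaks} gives
\[
	\log\frac{\Omega(\lambda+2)}{\Omega(\lambda)}=\frac{2n}{\lambda+1}+o(1)=2f(\lambda+1)+o(1),
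\]
which implies (b) and the rest of (a).
\end{proof}

\section{Roots of inverse peak polynomials}\label{RootsSection}

We now rule out bad zeros $w=x+iy$. Write $\omega=\omega_K(x)$.
Subsection~\ref{sub4-1} treats bounded $\omega$, which corresponds to the
roots of $W$ nearest the origin. Subsection~\ref{sub4-2} treats
$\omega\to\infty$. We pass to subsequences freely.

\subsection{Roots near the origin}\label{sub4-1}
We need the following result on Mittag-Leffler functions.

\begin{theorem}[{\cite[Theorem 3.1.1]{ps}}]\label{MittagLeffler}
If $K>2$ and $0<b\le2K-1$, then all zeros of
$\sum_{j\ge0}\tau^j/\Gamma(b+Kj)$ are negative and simple.
\end{theorem}

\begin{proposition}\label{NearOrigin}
There is no sequence of bad zeros with $n\to\infty$ and $\omega$ bounded.
\end{proposition}

\begin{proof}
We rescale $F$ as a function of a variable $\tau$, a positive multiple of
$e^{-2w}$. A bad zero gives either two conjugate zeros in $\tau$ or a multiple
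negative zero. Suppose that the rescaled functions converge locally uniformly
to a function whose zeros, if any, are negative and simple, and that the bad
zeros stay in a compact subset of its domain. Then Hurwitz's theorem gives a
contradiction.

First let $K\ge3$ be constant. Put $\lambda_0=2+\varepsilon$,
$b=\lceil K\lambda_0/2\rceil$, and $\tau=(2n)^Ke^{-2w}$. The bad zeros are
bounded in $\tau$, because $\omega$ is bounded. For fixed $p$, we have
$L(p+2)/L(p)\sim2n/\lceil p/2\rceil$. So Lemma~\ref{FewPeaks} gives
\[
	\frac{F(w)e^{\lambda_0w}}{\Omega(\lambda_0)}\longrightarrow
	\sum_{j\ge0}\frac{\Gamma(b)\,\tau^j}{\Gamma(b+Kj)}.
\]
The convergence is locally uniform on $\mathbb C$, since
$L(p+2)/L(p)\le1+4n/p$ by \eqref{Ratio}. As $b\le\lceil3K/2\rceil\le2K-1$,
Theorem~\ref{MittagLeffler} applies.

Now let $K\to\infty$. Let $\lambda^*$ maximize
$\Omega(\lambda)e^{-\lambda x}$, and put
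\[
	a_j=\frac{\Omega(\lambda^*+2j)}{\Omega(\lambda^*)}e^{-2jx}\le1,
\]
with $a_j=0$ when $\lambda^*+2j<2$. Up to a nonvanishing factor, $F(w)$ is
$\sum_ja_j\tau^j$ with $\tau=e^{-2(w-x)}$. The bad zero lies on $|\tau|=1$.

We claim that $q(\lambda^*)$ is bounded away from $0$. If $f(\mu)=x$ and
$\alpha=x/K$, then
\[
	q(\mu)=\frac{K^2\sinh^22\alpha}{4n\cosh2\alpha}
	\ge\frac12\left(\frac1\omega-\frac1n\right)\ge q_0
\]
for some fixed $q_0>0$. Choose $\mu'\ge\mu$ with $q(\mu')=q_0$. Then
$\mu'\to\infty$ and $f(2\mu')\le x-q_0\mu'/4$. If $q(\lambda^*)\to0$, then
$\lambda^*-1>2\mu'$, and Proposition~\ref{Curvature}(b) gives $a_{-1}>1$.
This proves the claim, so we may assume $q(\lambda^*)\to q_\infty\in(0,\infty]$.

Let $q_1=\min(q_\infty,1)/8$, define $\Lambda$ by $q(\Lambda)=q_1$, and put
$J=\lfloor(\Lambda-\lambda^*)/2\rfloor$. Then $\Lambda\ge2\lambda^*$ and
$\Lambda\to\infty$, so $J\to\infty$. By Proposition~\ref{Curvature},
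$\delta(\lambda)\ge q_1$ for $4\le\lambda\le\Lambda$. Hence
$a_{-j-1}\le e^{-q_1j}a_{-j}$ for all $j\ge0$, and $a_{j+1}\le e^{-q_1j}a_j$
for $0\le j\le J$. For $j>J$, Proposition~\ref{Curvature}(b) gives
$a_{j+1}\le2e^{-q_1J}a_j$, since $f$ decreases. So a subsequence of
$\sum_ja_j\tau^j$ converges locally uniformly on $\mathbb C\setminus\{0\}$.

If $q_\infty=\infty$, then $a_1a_{-1}\to0$ and $a_{\pm2}\to0$ by
Proposition~\ref{Curvature}(a). The limit is $1+b\tau^{\pm1}$ with $b\ge0$.
If $q_\infty<\infty$, put $u=e^{-2q_\infty}$. By
Proposition~\ref{Curvature}(b) and the Jacobi triple product, the limit is
\[
	\sum_{j\in\mathbb Z}u^{j^2}(b\tau)^j
	=\prod_{k\ge1}(1-u^{2k})(1+u^{2k-1}b\tau)\left(1+\frac{u^{2k-1}}{b\tau}\right)
\]
for some $b>0$. In both cases all zeros are negative and simple.
\end{proof}

\subsection{The remaining roots}\label{sub4-2}
When $\omega$ is large, two terms control $F$. Let $\eta\equiv K\varepsilon$
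and
\[
	M(w)=\begin{cases}
		g_\eta(w/K)&\text{if }K<n/\log^2n,\\
		w^{-n-1}&\text{if }K\ge n/\log^2n.
	\end{cases}
\]
If $\omega\to\infty$, then $x=o(\sqrt n)$. In the second case it follows that
$\omega\sim n/(1+x^2)$. In that case $|M(x+iy)|$ is even in $y$ and decreasing
in $|y|$. Parts (b) and (c) of Lemma~\ref{Separation} hold for it by the same
calculation, with (c) valid for all $|y|\ge\pi$.

\begin{lemma}\label{TwoTerms}
Suppose $x_0\ge0$ and $\omega_K(x_0)\to\infty$. There are numbers $Z>0$ such
that, uniformly for $|\Re w-x_0|\le1$, $0\le\Im w\le2$, and $w\ne0$,
\[
	F(w)/Z=M(w)+(-1)^\varepsilon M(w-\pi i)+o\big(|M(w)|+|M(w-\pi i)|\big).
\]
\end{lemma}

\begin{proof}
Write $w=x+iy$. Then $\omega=\omega_K(x)$ is within a constant factor of
$\omega_K(x_0)$.

\textit{Case 1: $K\ge n/\log^2n$.} Define the polynomial in $1/z$
\[
	\widehat\Omega(z)=\frac1z\int_0^\infty\Omega(u/z)e^{-u}\,du.
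\]
Differentiating the partial fraction expansions of $\coth w$ and $1/\sinh w$
gives
\[
	F(w)=\frac12\sum_{r\in\mathbb Z}(-1)^{\varepsilon r}\,\widehat\Omega(w+\pi ir),
\]
where the sum is taken symmetrically. For $0<|z|\le\sqrt n$, apply
Lemma~\ref{ManyPeaks} to the part $u\ge n/3$ of the integral. It is
concentrated on $|u-n|\le n^{2/3}$. The part $u<n/3$ is negligible by the
maximum principle, because $(n/3)^n/n!$ is exponentially small. Thus
\[
	\widehat\Omega(z)=(1+o(1))Bz^{-n-1}\exp(\xi_0z^2/3n)\qquad(0<|z|\le\sqrt n).
\]
Take $Z=\frac12B\exp(\xi_0x_0^2/3n)$. The terms $r=0,-1$ give the two main
terms. Every other term with $|w+\pi ir|\le\sqrt n$ is
$O(Z|M(w+\pi ir)|)$, so these are negligible by Lemma~\ref{Separation}(c).

Let $m^*$ be the maximum of $|\widehat\Omega|$ on $|z|=\sqrt n$. Then
$|\Omega(0)|\le m^*\sqrt n$, and the maximum principle gives
$\widehat\Omega(z)=\Omega(0)/z+O(m^*n/|z|^2)$ for $|z|\ge\sqrt n$. The
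remaining terms therefore sum to $O(m^*n)$. This is negligible, since
$m^*\le Bn^{-(n+1)/2}e^{C\log^4n}$ and $|w|=o(\sqrt n)$.

In the other two cases $K<n/\log^2n$. By \eqref{sFormula},
$2^{K-1}F=\sum_{j<K}c_jF_{K-j}$. By \eqref{Multisection} and
Lemma~\ref{Separation}(c), the function $2KF_K$ has the required form. Put
$y'=\min(y,\pi-y)$ and $a=\alpha+i\beta=(x+iy')/K$. Taking $Z=2^{-K}/K$, it
remains to show that
\begin{equation}\label{Corrections}
	K\sum_{j=1}^{K-1}|c_j|\,|F_{K-j}(w)|=o(|g_\eta(a)|).
\end{equation}
Let $N=n\sech2\alpha$. For a given $j$, write $\kappa=K-j$ and let
$\eta'\equiv\kappa\varepsilon$.

\textit{Case 2: $N/(K\log n)\to\infty$.} Put $\nu=K/\kappa\ge1+j/K$. By
\eqref{Multisection} and Lemma~\ref{Separation}(a), we have
$|F_\kappa(w)|\le|g_{\eta'}(\nu a)|$. The estimates below are even in
$\alpha$, so assume $\alpha\ge0$. Let
\[
	\psi(a)=\log|\coth a|=\artanh\frac{\cos2\beta}{\cosh2\alpha}.
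\]
We claim that $\psi(a)-\psi(\nu a)\ge c(j/K)\sech2\alpha$. Note that
$2\beta\le\pi/3$ and $2\nu\beta\le\pi$. If $\alpha\ge1$, the difference is at
least $\frac12(\sech2\alpha-\sech2\nu\alpha)$, which suffices. Suppose
$\alpha\le1$. As $\nu$ grows, $\psi(\nu a)$ decreases until $2\nu\beta=\pi/2$,
and it is nonpositive afterwards. So we need only consider
$1\le\nu\le3/2$. There its derivative in $\nu$ is $-\nu^{-1}\Re(z/\sinh z)$
with $z=2\nu a$. The function $\Re(z/\sinh z)$ is positive on the compact
rectangle $0\le\Re z\le3$, $0\le\Im z\le\pi/2$. This proves the claim.

Next, $g_\eta(a)=\coth^{n-1}\!a\,\cosh^\eta\!a/\sinh^2a$. We have
$|\sinh\nu a|\ge|\sinh a|$, and $|\sinh a|\le\sqrt n$ since
$\omega\to\infty$. Hence
\[
	|g_{\eta'}(\nu a)|\le C\sqrt n\,e^{-cjN/K}|g_\eta(a)|.
\]
Since $|c_j|\le16(2n+8)^{j/2}$, this implies \eqref{Corrections}.

\textit{Case 3: $N=O(K\log n)$.} Since $K<n/\log^2n$, we have
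$\alpha\to\infty$. So $N$ is within a constant factor of $\omega K^2$. It
follows that $K=o(\sqrt N)$, $K=o(\log n)$, and $\alpha\sim\frac12\log n$. In
particular $x-\kappa(\alpha+2)=j\alpha-2\kappa\ge0$. The series $F_\kappa$ has
positive coefficients, so
\[
	|F_\kappa(w)|\le e^{2\kappa-j\alpha}F_\kappa(\kappa(\alpha+2))
	\le e^{2K-j\alpha}g_{\eta'}(\alpha+2)
	\le Ce^{2K-j\alpha-(2-\eta')\alpha}e^{N/10}.
\]
We have $\eta'=\eta$ for even $j$, and $(2n+8)e^{-2\alpha}\le2N$. The left
side of \eqref{Corrections} is thus at most
\[
	CK^2e^{2K}(2N)^{K/2}e^{N/10}e^{-(2-\eta)\alpha}=e^{N/10+o(N)}e^{-(2-\eta)\alpha}.
\]
On the other hand $\cos2\beta\ge1/2$, so
$|g_\eta(a)|\ge e^{N/3}e^{-(2-\eta)\alpha}$. This proves \eqref{Corrections}.
\end{proof}

\begin{proposition}\label{AwayFromOrigin}
There is no sequence of bad zeros with $n\to\infty$ and $\omega\to\infty$.
\end{proposition}

\begin{proof}
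Let $\rho(w)=M(w-\pi i)/M(w)$. At a zero $w=x+iy$ of $F$,
Lemma~\ref{TwoTerms} forces $|\rho(w)|\to1$. Since
$|M(w-\pi i)|=|M(x+i(\pi-y))|$, Lemma~\ref{Separation}(a) and (b) show that
$\omega(\pi/2-y)\to0$.

For $|\zeta|<1$, let $\chi_n(\zeta)=\log\rho(x+i\pi/2+\zeta/\omega)$, with the
branch chosen so that $|\chi_n(0)|\le\pi$. By Lemma~\ref{Separation}(b),
$\Re\chi_n(\zeta)$ lies between $c\Im\zeta$ and $C\Im\zeta$. So a subsequence
converges locally uniformly to an analytic function $\chi$ with
$\chi'(0)\ne0$. By Lemma~\ref{TwoTerms}, $F/(ZM)$ converges in the variable
$\zeta$ to $1+(-1)^\varepsilon e^{\chi(\zeta)}$. This has at most a simple
zero at $0$.

However, $F(\overline w+\pi i)=(-1)^\varepsilon\overline{F(w)}$. So a bad zero
gives two zeros $\zeta=\pm i\omega(\pi/2-y)$, counted with multiplicity, and
both tend to $0$. This contradicts Hurwitz's theorem.
\end{proof}

\subsection{Main results}\label{sub4-3}

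\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that the conclusion fails for infinitely many $n$. By
Lemma~\ref{SmallK} and Lemma~\ref{Reduction}, there is a sequence of bad
zeros with $K\ge3$ and $n\to\infty$. Along a subsequence, $\omega$ is bounded
or tends to infinity. This contradicts Proposition~\ref{NearOrigin} or
Proposition~\ref{AwayFromOrigin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LogConcave}]
Apply Newton's inequalities to Theorem~\ref{Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CLT}]
We use Harper's method \cite{harper}. By Theorem~\ref{Main}, $X$ is a sum of
independent Bernoulli variables, one for each root $t$ of $W$, with variance
$|t|/(1+|t|)^2$. By the Berry--Esseen theorem, it suffices to find $cn$ roots
in a fixed compact subinterval of $(-\infty,0)$.

The hypothesis on the class says that $K\ge2$. For $K=2$, use the sign changes
in the proof of Lemma~\ref{SmallK}. For $K\ge3$, let $w=x+i\pi/2$ with
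$1\le x\le2$, so that $t=-1/\sinh^2x$ and $\omega\ge cn$. On this segment
$i^\varepsilon F(w)$ is real and $M(w-\pi i)=\overline{M(w)}$. By
Lemma~\ref{Separation}(b) and the Cauchy--Riemann equations, $\arg M(w)$
increases by at least $cn$ along the segment. Lemma~\ref{TwoTerms} then gives
at least $cn$ sign changes of $i^\varepsilon F$.
\end{proof}

\section{Related work and questions}\label{RelatedSection}

\"Ozdemir \cite{ozdemir} recently studied the joint distribution of $\pk$ and
$\ipk$ over $\fS_n$. Corollary~\ref{CLT} concerns the conditional
distributions, including those for which the condition is exponentially
unlikely. Tang and Yan \cite{ty} proved two $\gamma$-positivity conjectures
from \cite{gz}. They showed that the inverse descent polynomial is real-rooted
on each set of permutations whose decreasing binary trees have a fixed degree
vector. The class $\pk=k$ is a union of such sets, but real-rootedness is not
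preserved by sums.

The closest earlier work in method is the proof by Torres \cite{torres} that
the zigzag Eulerian polynomials are real-rooted. It also locates the roots
near the origin through the dominant terms of a counting series, and the
central roots through the nearest pair of poles. That proof treats a
one-parameter family, with explicit constants that cover every size. Here
there is a second parameter $K$, and the Mittag-Leffler and theta limits
describe the transitions between the ranges.

The analogue of Theorem~\ref{Main} for descents fails. The formula of
Carlitz, Roselle, and Scoville \cite{crs} shows that $\binom{n+1}{2j+1}$
permutations in $\fS_n$ have one descent and $j\ge1$ inverse descents. At
$t=-z^2/n^2$,
\[
	\frac1n\sum_{j\ge1}\binom{n+1}{2j+1}t^j\longrightarrow\frac{\sin z}{z}-1.
\]
The limit has infinitely many zeros, and only $z=0$ has $z^2$ real. So these
polynomials have nonreal roots for all large $n$.

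We end with two questions. The second returns to the sets of permutations
studied in \cite{bbs,bft}.

\begin{question}
Can $n_0$ be made small enough that the remaining cases of
Conjecture~\ref{GZConjecture} can be checked by computer?
\end{question}

\begin{question}
For every peak set $S$, does $\sum t^{\ipk(\pi)}$, summed over the
$\pi\in\fS_n$ with peak set $S$, have only real roots?
\end{question}

\begin{thebibliography}{99}

\bibitem{asw} M.~Aissen, I.~J. Schoenberg, and A.~M. Whitney, On the
generating functions of totally positive sequences I, \textit{J. Analyse
Math.} 2 (1952), 93--103.

\bibitem{bbs} S.~Billey, K.~Burdzy, and B.~E. Sagan, Permutations with given
peak set, \textit{J. Integer Seq.} 16 (2013), Article 13.6.1.

\bibitem{bft} S.~Billey, M.~Fahrbach, and A.~Talmage, Coefficients and roots
of peak polynomials, \textit{Exp. Math.} 25 (2016), 165--175.

\bibitem{be} M.~B\'ona and R.~Ehrenborg, A combinatorial proof of the
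log-concavity of the numbers of permutations with $k$ runs, \textit{J. Combin.
Theory Ser. A} 90 (2000), 293--303.

\bibitem{crs} L.~Carlitz, D.~P. Roselle, and R.~A. Scoville, Permutations and
sequences with repetitions by number of increases, \textit{J. Combin. Theory}
1 (1966), 350--374.

\bibitem{dhio} A.~Diaz-Lopez, P.~E. Harris, E.~Insko, and M.~Omar, A proof of
the peak polynomial positivity conjecture, \textit{J. Combin. Theory Ser. A}
149 (2017), 21--29.

\bibitem{gz} I.~M. Gessel and Y.~Zhuang, Two-sided permutation statistics via
symmetric functions, \textit{Forum Math. Sigma} 12 (2024); arXiv:2306.15785.

\bibitem{harper} L.~H. Harper, Stirling behavior is asymptotically normal,
\textit{Ann. Math. Statist.} 38 (1967), 410--414.

\bibitem{ozdemir} A.~\"Ozdemir, The two-sided peak polynomial,
arXiv:2606.10503.

\bibitem{petersen} T.~K. Petersen, Enriched $P$-partitions and peak algebras,
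\textit{Adv. Math.} 209 (2007), 561--610.

\bibitem{ps} A.~Yu. Popov and A.~M. Sedletskii, Distribution of roots of
Mittag-Leffler functions, \textit{J. Math. Sci.} 190 (2013), 209--409.

\bibitem{ty} H.~Tang and X.~Yan, Gamma-positivity of inverse descent
polynomials with a fixed pinnacle set, arXiv:2612.13204.

\bibitem{torres} E.~Torres, Real-rootedness and log-concavity of zigzag
Eulerian polynomials, arXiv:2611.22110.

\bibitem{ws} D.~Warren and E.~Seneta, Peaks and Eulerian numbers in a random
sequence, \textit{J. Appl. Probab.} 33 (1996), 101--114.

\end{thebibliography}

\end{document}
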